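\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Mock theta congruences from a single cusp]{A short proof of Andersen's
classification of congruences for mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersen proved that if the coefficients of Ramanujan's mock theta function
$f(q)$ vanish modulo a prime $\ell\geq5$ on a progression $\{mn+t\}$, then
$\ell\mid m$ and $\leg{24t-1}{\ell}\neq\leg{-1}{\ell}$. We obtain both
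conclusions from the leading coefficient at a single cusp, chosen so that all
the terms contributing to it are equal. The proof needs neither Dedekind sums
nor any reduction of the modulus, and a short classical argument takes the
place of the theorems of Deligne and Rapoport. Andersen's results for
$\omega(q)$ and for weakly holomorphic modular forms follow in the same way.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The best known of the mock theta functions which Ramanujan sent to Hardy in
1920 is
\[
 f(q)=\sum_{n\geq0}a_f(n)q^n
 :=\sum_{n\geq0}\frac{q^{n^2}}{(1+q)^2(1+q^2)^2\cdots(1+q^n)^2}.
\]
Its coefficients behave in many ways like the values of the partition function
$p(n)$. For each prime $\ell\geq5$, Ahlgren and Ono \cite{AO} found infinitely
many congruences $p(mn+t)\equiv0\pmod\ell$, all having $\ell\mid m$ and
$\leg{24t-1}{\ell}\neq\leg{-1}{\ell}$, and Radu \cite{Radu:ao} confirmed their
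conjecture that these conditions are necessary. Congruences of the same shape
exist for $f(q)$ \cite{AFFG}. Building on work of Radu
\cite{Radu:sub,Radu:ao} and of Ahlgren and Kim \cite{AK}, Andersen \cite{An}
showed that they obey the same restrictions. Our purpose is to give a simpler
proof of his theorem.

Throughout, $\ell\geq5$ is prime, and $m\geq1$ and $t$ are integers.

\begin{thm}[Andersen]\label{thm:f}
A congruence $a_f(mn+t)\equiv0\pmod\ell$ can hold for all large $n$ only if
$\ell\mid m$ and $\leg{24t-1}{\ell}\neq\leg{-1}{\ell}$.
\end{thm}

\begin{cor}[Andersen]\label{cor:f}
For any such congruence with $\ell\nmid24t-1$, the series
$\sum_{mn+t\geq0}a_f(mn+t)q^{n+(t-1/24)/m}$ is a weakly holomorphic modular
form.
\end{cor}

The argument also gives the other theorems of \cite{An}. One of them concerns
Watson's function
\[
 \omega(q)=\sum_{n\geq0}a_\omega(n)q^n
 :=\sum_{n\geq0}\frac{q^{2n^2+2n}}{(1-q)^2(1-q^3)^2\cdots(1-q^{2n+1})^2}.
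\]

\begin{thm}[Andersen]\label{thm:omega}
A congruence $a_\omega(mn+t)\equiv0\pmod\ell$ can hold for all large $n$ only
if $\ell\mid m$ and $\leg{3t+2}{\ell}\neq\leg{-1}{\ell}$. For any such
congruence with $\ell\nmid3t+2$, the series
$\sum_{mn+t\geq0}a_\omega(mn+t)q^{n+(t+2/3)/m}$ is a weakly holomorphic
modular form.
\end{thm}

Section \ref{sec:weak} treats weakly holomorphic forms. The following special
case, in which $\eta$ is Dedekind's function, contains Radu's theorem (take
$F=1/\eta$).

\begin{thm}[Andersen]\label{thm:eta}
Let $F=\prod_{\delta\mid N}\eta(\delta z)^{r_\delta}
=\sum_{n\geq0}a_F(n)q^{n+B/24}$, where $B=\sum\delta r_\delta$ is negative and
$\ell\nmid BN$. Assume that
\begin{equation}\label{eq:coprime}
 \text{every prime factor of $(m,N)$ divides $6$ and does not divide $B$.}
\end{equation}
Then $a_F(mn+t)\equiv0\pmod\ell$ can hold for all large $n$ only if
$\ell\mid m$ and $\leg{24t+B}{\ell}\neq\leg{B}{\ell}$.
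\end{thm}

Condition \eqref{eq:coprime} is the hypothesis written $(m_B,N)=1$ in
\cite{An}.

We keep Radu's basic idea, which is that a congruence at $\infty$ must persist
at certain other cusps, where it can be refuted by a leading coefficient. We
also remove the non-holomorphic part with an auxiliary prime, as in
\cite{AK,An}. From there the proof in \cite{An} spreads the congruence to
other progressions, strips the powers of $2$ and $3$ from $m$, proves
$\ell\mid m$ at the cusp $1/2$, lowers the power of $\ell$ in $m$ to the
first, and finally evaluates an exponential sum involving Dedekind sums at the
cusp $1/2\ell$. Each of these stages uses the results of Deligne and Rapoport
\cite{DR} on integral models of modular curves. The method has since been
developed by Garthwaite and Jameson \cite{GJ} and Raum \cite{Raum}, among
others, and Wang \cite{Wang} has recently excluded the case $m=\ell$ for $f$
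and $\omega$.

We replace all of these stages with one. Let $L$ be the largest power of
$\ell$ dividing $m$. The conclusion of Theorem \ref{thm:f} fails exactly when
$1-24t\equiv d^2\pmod L$ for some odd $d$ prime to $L$, and we then apply a
matrix with bottom row $(2L^2,d)$. The series attached to the progression is
an average of $m$ translates. At this cusp $L$ of them have the same leading
term and the others are smaller, so the leading coefficient is a root of unity
times $L/m$, which is prime to $\ell$. We also prove directly the one case of
the Deligne--Rapoport theorem that is required. Thus the only input beyond
textbook facts is the modularity of the completion of $f(q)$.

\section{Preliminaries}

Write $e(x)=e^{2\pi ix}$, $q^r=e(rz)$, $\Delta=\eta^{24}$ and
$T^x=\smat1x01$. The entries of a matrix $\gamma$ are always called
$\smat abcd$. In weight $k\in\frac12\Z$ we put
$(F|\gamma)(z)=(cz+d)^{-k}F(\gamma z)$ for $\gamma\in\SL_2(\Q)$, using the
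principal branch. Asymptotic statements refer to
$y=\operatorname{Im}z\to\infty$.

For $\gamma\in\SL_2(\Z)$ with $c>0$ we have $\eta|\gamma=\xi(\gamma)\eta$,
where
\begin{equation}\label{eq:eta}
 \xi(\gamma)=\xi_0(\gamma)\leg dc\quad(c\text{ odd}),\qquad
 \xi(\gamma)=\xi_0(\gamma)\leg c{|d|}\quad(c\text{ even}).
\end{equation}
Here $\xi_0(\gamma)$ is a $24$th root of unity which depends only on $\gamma$
modulo $24$ and equals $1$ on $\Gamma(24)$ \cite[Chapter 4, Theorem 2]{Knopp}.
For fixed $c$, quadratic reciprocity shows that the Jacobi symbol depends only
on $d$ modulo $8$ and modulo the primes dividing $c$. Formula \eqref{eq:eta}
also shows that $\eta(\delta z)/\eta(z)$ is invariant under
$\Gamma(24\delta)$.

Let $24\mid N$. We say that a function $F$ on the upper half-plane, not
necessarily holomorphic, has \emph{weight $k$ and level $N$} if $F/\eta^{2k}$
is invariant under $\Gamma(N)$ and $F|\gamma$ grows at most exponentially in
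$y$ for each $\gamma\in\SL_2(\Z)$.

Zwegers \cite[Theorem 3.6]{Zw} constructed functions
\[
 H_0=q^{-\frac1{24}}f(q)+R_0,\quad
 H_1=2q^{\frac13}\omega(q^{\frac12})+R_1,\quad
 H_2=2q^{\frac13}\omega(-q^{\frac12})+R_2,
\]
in which each $R_i$ has the form $\sum_{n\geq1}r_{i,n}(y)q^{-n^2/24}$ and is
bounded as $y\to\infty$, such that
\begin{align*}
 (H_0,H_1,H_2)(z+1)
 &=\bigl(e(-\tfrac1{24})H_0,\ e(\tfrac13)H_2,\ e(\tfrac13)H_1\bigr)(z),\\
 (H_0,H_1,H_2)(-1/z)&=\sqrt{-iz}\,(H_1,H_0,-H_2)(z).
\end{align*}
Up to roots of unity, then, $\SL_2(\Z)$ permutes the $H_i$, and the stabilizer
of $M:=H_0$ is $\Gamma_0(2)$. Hence for $\gamma\in\SL_2(\Z)$ we have
\begin{equation}\label{eq:M}
 M|\gamma\sim w\,q^{-1/24}\quad(c\text{ even}),\qquad
 M|\gamma=O(1)\quad(c\text{ odd}).
\end{equation}
Here and below $w$ is a root of unity depending on $\gamma$. By Bringmann and
Ono \cite[Corollary 2.3]{BO}, $M(24z)$ transforms on $\Gamma_0(576)$ with
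weight $1/2$ and character $\leg{12}{\cdot}$. So does $\eta(24z)$, and
therefore $M$ has weight $1/2$ and level $24$.

The first lemma describes a translate of $F$ at a cusp. The matrix identity
behind part (ii) is the one used to twist modular forms by characters
\cite[Proposition 3.64]{Sh}. Identities of this kind also underlie the results
on square classes in \cite{Radu:sub,AK,Raum}.

\begin{lem}\label{lem:translate}
Let $F$ have weight $k$ and level $N$, let $\gamma\in\SL_2(\Z)$ have $c>0$,
and let $x\in\Q$.
\begin{enumerate}
\item[(i)] Write $a/c+x=a'/c'$ in lowest terms with $c'>0$, let
$\gamma'\in\SL_2(\Z)$ have first column $(a',c')$, and put $\rho=c/c'$. Then
for some $\beta\in\Q$,
\[
 (F|T^x\gamma)(z)=\rho^k\,(F|\gamma')(\rho^2z+\beta).
\]
\item[(ii)] If $cx$ and $cx^2$ lie in $N\Z$, then
$(F|T^x\gamma)(z)=(F|\gamma)(z+d^2x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first column of $T^x\gamma$ is $\rho$ times that of $\gamma'$, so
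$T^x\gamma=\gamma'\smat{\rho}{*}{0}{1/\rho}$. This gives (i). For (ii),
consider
\[
 \gamma_x:=T^x\gamma T^{-d^2x}=
 \begin{pmatrix}a+cx&b-bd\cdot cx-d^2\cdot cx^2\\ c&d-d^2\cdot cx\end{pmatrix}.
\]
It lies in $\SL_2(\Z)$ and is congruent to $\gamma$ modulo $N$. Since
$(cx)^2=c\cdot cx^2$, every prime dividing $c$ divides $cx$, so
$\xi(\gamma_x)=\xi(\gamma)$ by \eqref{eq:eta}. Thus $\gamma_x$ and $\gamma$
have the same effect on both $\eta^{2k}$ and $F/\eta^{2k}$, and
$F|\gamma_x=F|\gamma$.
\end{proof}

Fix an extension of the $\ell$-adic absolute value $|\cdot|_\ell$ to
$\mathbb C$, and let $\|g\|$ be the supremum of $|\cdot|_\ell$ over the
coefficients of a Laurent series $g$ in some $q^{1/N}$. By Gauss's lemma, this
norm is multiplicative where it is finite. By a \emph{modular function} we
mean a weakly holomorphic modular form of weight $0$.

The next proposition is a special case of
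\cite[VII, Corollaire 3.12]{DR}, and a reader who grants that result may skip
the proof. The proof combines three familiar devices: recovering diamond
operators from Hecke operators, an $\eta$-quotient with all its zeros at
$\infty$ (compare \cite[Lemma 14]{RW}), and descent to level one as in Sturm's
theorem \cite{Sturm}.

\begin{prop}\label{prop:qexp}
Let $g\neq0$ be a modular function on $\Gamma_1(N)$ with $\|g\|\leq1$. If
$\gamma\in\SL_2(\Z)$ and $\ell\nmid N/(c,N)$, then the leading coefficient
$\kappa$ of $g|\gamma$ satisfies $|\kappa|_\ell\leq1$.
\end{prop}

\begin{proof}
For each integer $k\geq2$ the space $S_k(\Gamma_1(N))$ has a basis with
integer coefficients \cite[Theorem 3.52]{Sh}. The functionals
$h\mapsto a_h(n)$ on this space therefore span a finitely generated
$\Z$-module, so there is an $n_1$ such that
\begin{equation}\label{eq:finite}
 \|h\|=\max_{n\leq n_1}|a_h(n)|_\ell\qquad
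 \text{for all }h=\sum a_h(n)q^n\in S_k(\Gamma_1(N)).
\end{equation}
In particular, any modular function $\phi$ on $\Gamma(N)$ has finite norm,
because $\Delta(z)^s\phi(Nz)$ is a cusp form on $\Gamma_1(N^2)$ for large $s$.

First let $\sigma\in\Gamma_0(N)$. Take $s\geq1$ so that $h=\Delta^sg$ is a
cusp form, of weight $k=12s$, and take a prime $p>\max(n_1,\ell)$ congruent
modulo $N$ to the lower right entry of $\sigma$. The $p$th Hecke operator
sends $h$ to
\[
 \sum a_h(pn)q^n+p^{k-1}(h|\sigma)(pz)\in S_k(\Gamma_1(N))
\]
\cite[Proposition 5.2.2]{DS}. The second term does not affect the first $n_1$
coefficients, so this form has norm at most $1$ by \eqref{eq:finite}.
Subtracting the first term gives $\|h|\sigma\|\leq1$, and so
$\|g|\sigma\|\leq1$.

Next consider the following modular function on $\Gamma_0(N)$, which has
integer coefficients:
\[
 u(z):=\prod_{\delta\mid N}
 \left(\frac{\Delta(z)}{\Delta(\delta z)}\right)^{\delta\mu(N/\delta)}.
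\]
If $\sigma\in\SL_2(\Z)$ has lower left entry $C$, the leading term of
$\Delta(\delta z)|\sigma$ is a root of unity times
$((C,\delta)/\delta)^{12}q^{(C,\delta)^2/\delta}$. It follows that the leading
coefficient of $u|\gamma$ is an $\ell$-adic unit, and that the leading
exponent of $u|\sigma$ is
\[
 \varphi(N)-\sum_{\delta\mid N}\mu(N/\delta)(C,\delta)^2
 =\varphi(N)-\prod_{p^v\|N}\bigl((C,p^v)^2-(C,p^{v-1})^2\bigr).
\]
This equals $\varphi(N)>0$ unless $N\mid C$. So if $\phi=gu^r$ with $r$ large,
each of the functions $\phi|\sigma$, for
$\sigma\in\Gamma_1(N)\backslash\SL_2(\Z)$, either has norm at most $1$ or
contains only positive powers of $q$.

Suppose that exactly $i\geq1$ members of this list have norm greater than $1$.
Their product $P$ contains only positive powers of $q$, and the product of any
other $i$ members has smaller norm. Hence the $i$th elementary symmetric
function $E$ of the list satisfies $\|E-P\|<\|P\|$, and so $\|E\|=\|P\|$. But
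$E$ is a polynomial in $j\in q^{-1}+\Z[[q]]$, so its coefficients are
$\Z$-linear combinations of those with exponent at most $0$. These are also
coefficients of $E-P$, whence $\|E\|\leq\|E-P\|<\|P\|$, a contradiction.
Therefore $\|\phi|\gamma\|\leq1$. The leading coefficient of $\phi|\gamma$ is
$\kappa$ times an $\ell$-adic unit, so $|\kappa|_\ell\leq1$.
\end{proof}

If $F(z+1)=e(B/24)F(z)$ for a given integer $B$, put
\begin{equation}\label{eq:sieve}
 F_{m,t}:=\frac1m\sum_{x\in\frac1m\Z/\Z}
 e\bigl(-(t+\tfrac B{24})x\bigr)\,F|T^x.
\end{equation}
Each summand depends only on $x$ modulo $1$, and $F_{m,t}$ consists of the
terms in the Fourier expansion of $F$ whose exponents lie in $t+B/24+m\Z$.

\begin{lem}\label{lem:obstruction}
Let $F$ as above have weight $k$ and level $N$, where $\ell\nmid N$, and
suppose that $F_{m,t}$ is holomorphic on the upper half-plane.
\begin{enumerate}
\item[(i)] $F_{m,t}$ is a weakly holomorphic modular form of weight $k$ on
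$\Gamma_1(Nm^2)$, with a multiplier whose values are $24$th roots of unity.
\item[(ii)] Suppose that $F_{m,t}$ has rational coefficients, all divisible by
$\ell$. If $\gamma\in\SL_2(\Z)$ has $c$ divisible by the $\ell$-part of $m^2$,
and $F_{m,t}|\gamma\sim\kappa q^\nu$, then $|\kappa|_\ell<1$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Gamma_1(Nm^2)$ is generated by its elements $\gamma$ with $c>0$.
Such an element lies in $\Gamma(N)T^b$, so $F|\gamma=\epsilon F$ with
$\epsilon^{24}=1$. For $x\in\frac1m\Z$ we have $d^2x-x\in24\Z$, so Lemma
\ref{lem:translate}(ii) gives $F|T^x\gamma=\epsilon F|T^x$. Hence
$F_{m,t}|\gamma=\epsilon F_{m,t}$. The growth at each cusp is at most
exponential by Lemma \ref{lem:translate}(i), which proves (i). For (ii), apply
Proposition \ref{prop:qexp} on $\Gamma_1(Nm^2)$ to
$g=(F_{m,t}/\ell)^{24}\Delta^{-2k}$. It gives $|\kappa/\ell|_\ell\leq1$.
\end{proof}

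\section{Proof of Theorem \ref{thm:f}}\label{sec:f}

Define $M_{m,t}$ by \eqref{eq:sieve} with $B=-1$, and let $L\geq1$ be the
largest power of $\ell$ dividing $m$. The theorem rests on one computation.

\begin{prop}\label{prop:cusp}
If $\gamma\in\SL_2(\Z)$ has $c=2L^2$ and $d^2\equiv1-24t\pmod L$, then
\[
 M_{m,t}|\gamma\sim w\,\frac Lm\,q^{-1/24}.
\]
\end{prop}

We deduce the theorem first. Suppose that the congruence holds and that the
conclusion is false. Then either $L=1$ or $\leg{1-24t}{\ell}=1$. In both cases
$1-24t\equiv d^2\pmod L$ for some odd $d$ prime to $L$, so a matrix $\gamma$
as in the proposition exists.

After adding a multiple of $m$ to $t$, we may assume that $t>0$ and that the
congruence holds for all $n\geq0$. The negative integer $1-24t$ is a quadratic
non-residue of some prime $p>\max(t,\ell)$. Replace $m$ by $mp$, which does
not change $L$. Now $m>t$, and no exponent $-n^2/24$ of $R_0$ lies in
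$t-1/24+m\Z$, since that would force $n^2\equiv1-24t\pmod p$. Thus
\[
 M_{m,t}=\sum_{n\geq0}a_f(mn+t)q^{mn+t-1/24}\equiv0\pmod\ell.
\]
Since $|wL/m|_\ell=1$, Proposition \ref{prop:cusp} contradicts Lemma
\ref{lem:obstruction}(ii). This proves Theorem \ref{thm:f}.

In the situation of Corollary \ref{cor:f}, the theorem gives $\ell\mid m$ and
$\leg{1-24t}{\ell}=-1$. So $R_0$ contributes nothing to $M_{m,t}$ for the
original $m$, the series in question is $M_{m,t}(z/m)$, and the corollary
follows from Lemma \ref{lem:obstruction}(i).

\begin{proof}[Proof of Proposition \ref{prop:cusp}]
We apply $\gamma$ to each summand of \eqref{eq:sieve}. The $L$ classes in
$\frac1L\Z/\Z$ have representatives $x=24\lambda/L$ with $\lambda\in\Z$, and
for these $cx$ and $cx^2$ lie in $24\Z$. By Lemma \ref{lem:translate}(ii) and
\eqref{eq:M}, each of them contributes
\[
 e\bigl(-(t-\tfrac1{24})x\bigr)\,(M|\gamma)(z+d^2x)
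 \sim e\left(-\frac{\lambda(24t-1+d^2)}L\right)w\,q^{-1/24}=w\,q^{-1/24}.
\]

Now let $x\in\frac1m\Z$ lie outside $\frac1L\Z$, and write $a/c+x=a'/c'$ in
lowest terms with $c'>0$. The $\ell$-part of the denominator of $x$ divides
$L$, so $L^2\mid c'$. Also $c'\neq c$, for otherwise $a$ and $a'$ would both
be odd, and $x=(a'-a)/2L^2$ would lie in
$\frac1{L^2}\Z\cap\frac1m\Z=\frac1L\Z$. So either $c'$ is odd or $c'\geq2c$.
By Lemma \ref{lem:translate}(i) and \eqref{eq:M}, the contribution of $x$ is
$O(1)$ in the first case and $O(|q|^{-1/96})$ in the second. Both are
$o(|q|^{-1/24})$.
\end{proof}

\section{Proof of Theorem \ref{thm:omega}}

Let $\Omega(z):=H_1(2z)=2q^{2/3}\omega(q)+R_1(2z)$, and define $\Omega_{m,t}$
by \eqref{eq:sieve} with $B=16$. The function $(H_1/\eta)(z)=(M/\eta)(-1/z)$
is invariant under $\Gamma(24)$, and $\eta(2z)/\eta(z)$ is invariant under
$\Gamma(48)$. Hence $\Omega/\eta$ is invariant under $\Gamma(48)$.

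Since $H_1$ is a root of unity times $M|\smat0{-1}10$, we see from
\eqref{eq:M} that $H_1|\sigma$ is asymptotic to a root of unity times
$q^{-1/24}$ if the upper left entry of $\sigma\in\SL_2(\Z)$ is even, and is
bounded otherwise. Let $\gamma\in\SL_2(\Z)$. If $c$ is odd, then
$\smat2001\gamma=\sigma\smat1*02$, where $\sigma$ has first column $(2a,c)$.
If $c$ is even, then $a$ is odd and $\smat2001\gamma=\sigma\smat2001$, where
$\sigma$ has first column $(a,c/2)$. Therefore
\begin{equation}\label{eq:Omega}
 \Omega|\gamma\sim\frac w{\sqrt2}\,q^{-1/48}\quad(c\text{ odd}),\qquad
 \Omega|\gamma=O(1)\quad(c\text{ even}).
\end{equation}
In particular, $\Omega$ has weight $1/2$ and level $48$.

Suppose that the congruence holds and that the first assertion is false. With
$L$ as before, we can then choose $\gamma\in\SL_2(\Z)$ with
\[
 c=L^2,\qquad d^2\equiv-16(3t+2)\pmod L.
\]
An exponent $-n^2/12$ of $R_1(2z)$ can lie in $t+2/3+m\Z$ only if
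$n^2\equiv-4(3t+2)\pmod m$. We enlarge $t$ and $m$ as in Section \ref{sec:f},
using a prime $p$ of which $-(3t+2)$ is a non-residue. Then $\Omega_{m,t}$ is
holomorphic and vanishes modulo $\ell$.

Represent $\frac1L\Z/\Z$ by numbers $x=48\lambda/L$. By Lemma
\ref{lem:translate}(ii) and \eqref{eq:Omega}, applying $\gamma$ to the
corresponding summand of \eqref{eq:sieve} gives a function asymptotic to
\[
 e\left(-\frac{\lambda(48t+32+d^2)}L\right)\frac w{\sqrt2}\,q^{-1/48}
 =\frac w{\sqrt2}\,q^{-1/48}.
\]
For every other $x$, the denominator of $a/c+x$ is divisible by $L^2$, and it
differs from $L^2$ because $x\notin\frac1{L^2}\Z$. By Lemma
\ref{lem:translate}(i) these summands contribute $O(|q|^{-1/192})$. Thus
$\Omega_{m,t}|\gamma\sim2^{-1/2}w(L/m)q^{-1/48}$, contrary to Lemma
\ref{lem:obstruction}(ii).

Finally, if the congruence holds and $\ell\nmid3t+2$, we now know that
$\ell\mid m$ and that $-(3t+2)$ is a non-residue of $\ell$. So the series in
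the second assertion is $\frac12\Omega_{m,t}(z/m)$, and Lemma
\ref{lem:obstruction}(i) applies. \qed

\section{Weakly holomorphic modular forms}\label{sec:weak}

\begin{thm}\label{thm:weak}
Let $F=\sum_{n\geq n_0}a_F(n)q^{n+B/24}$, with $B\in\Z$, be holomorphic on the
upper half-plane, of weight $k$ and level $24N$. Assume that each element of
$\Gamma_0(N)$ multiplies $F$ by a root of unity, and that the $a_F(n)$ are
$\ell$-integral rational numbers with $a_F(n_0)=1$. Assume also that
$D:=24n_0+B$ is negative, that $\ell\nmid ND$, and that \eqref{eq:coprime}
holds. Then $a_F(mn+t)\equiv0\pmod\ell$ can hold for all large $n$ only if
$\ell\mid m$ and $\leg{24t+B}{\ell}\neq\leg D\ell$.
\end{thm}

For $\delta\mid N$, the function $\eta(\delta z)$ has level $24N$ and is
multiplied by roots of unity under $\Gamma_0(N)$. So Theorem \ref{thm:eta} is
a special case. So is \cite[Theorem 5.1]{An}, which concerns the products
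$\eta^BG$ with $G\in M^!_{k'}(\Gamma_0(N),\chi)$. Indeed, by \eqref{eq:eta}
the forms $G$ and $\eta^{2k'}$ have the same multiplier $\leg cd^{2k'}$ on
$\Gamma(24N)$, so $\eta^BG$ has weight $k'+B/2$ and level $24N$.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Suppose that the congruence holds and that the conclusion is false. After
adding a multiple of $m$ to $t$ and then multiplying $m$ by a large prime, we
may assume that $F_{m,t}\equiv0\pmod\ell$. This time let $L$ be the largest
divisor of $m$ composed of primes dividing $\ell N$.

For each prime $p\mid L$, the ratio $(24t+B)/D$ is the square of a $p$-adic
unit. For $p=\ell$ this is because the conclusion fails. Otherwise
$p\in\{2,3\}$ and $p\nmid D$ by \eqref{eq:coprime}, so the ratio lies in
$1+24\Z_p$. Since also $24t+B\equiv D\pmod{24}$, the Chinese remainder theorem
provides $d$ prime to $NL$ with
\[
 Dd^2\equiv24t+B\pmod{24L}.
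\]
Take $\gamma\in\SL_2(\Z)$ with this $d$ and with $c=NL^5$, so that
$F|\gamma=wF$.

Let $h$ be the largest divisor of $24$ prime to $L$, and represent
$\frac1L\Z/\Z$ by numbers $x=h\lambda/L$. As $24\mid hL^3$, both $cx$ and
$cx^2$ lie in $24N\Z$. By Lemma \ref{lem:translate}(ii), applying $\gamma$ to
the corresponding summand of \eqref{eq:sieve} gives a function asymptotic to
\[
 e\left(\frac{h\lambda(Dd^2-24t-B)}{24L}\right)w\,q^{D/24}=w\,q^{D/24}.
\]
For every other $x$, the denominator $c'$ of $a/c+x$ is a multiple of $c$,
since each prime factor of $c$ divides $c$ to a higher power than it divides
$m$. Moreover $c'\neq c$, since $\frac1c\Z\cap\frac1m\Z=\frac1L\Z$. So in
Lemma \ref{lem:translate}(i) we have $\gamma'\in\Gamma_0(N)$ and
$\rho\leq1/2$, and these summands contribute $O(|q|^{D/96})$. Because $D<0$,
we obtain $F_{m,t}|\gamma\sim w(L/m)q^{D/24}$, contrary to Lemma
\ref{lem:obstruction}(ii).
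\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} S. Ahlgren and B. Kim, \emph{Mock theta functions and weakly
holomorphic modular forms modulo $2$ and $3$}, Math. Proc. Cambridge Philos.
Soc. \textbf{158} (2015), 111--129.

\bibitem{AO} S. Ahlgren and K. Ono, \emph{Congruence properties for the
partition function}, Proc. Natl. Acad. Sci. USA \textbf{98} (2001),
12882--12884.

\bibitem{An} N. Andersen, \emph{Classification of congruences for mock theta
functions and weakly holomorphic modular forms}, Q. J. Math. \textbf{65}
(2014), 781--805; arXiv:1307.0169.

\bibitem{AFFG} N. Andersen, H. Friedlander, J. Fuller and H. Goodson,
\emph{Effective congruences for mock theta functions}, Mathematics \textbf{1}
(2013); arXiv:1304.3136.

\bibitem{BO} K. Bringmann and K. Ono, \emph{The $f(q)$ mock theta function
conjecture and partition ranks}, Invent. Math. \textbf{165} (2006), 243--266.

\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de
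courbes elliptiques}, Lecture Notes in Math. \textbf{349}, Springer, 1973,
143--316.

\bibitem{DS} F. Diamond and J. Shurman, \emph{A first course in modular
forms}, Grad. Texts in Math. \textbf{228}, Springer, 2005.

\bibitem{GJ} S. Garthwaite and M. Jameson, \emph{Incongruences for modular
forms and applications to partition functions}, arXiv:1910.07051.

\bibitem{Knopp} M. Knopp, \emph{Modular functions in analytic number theory},
Markham, 1970.

\bibitem{Radu:sub} C.-S. Radu, \emph{A proof of Subbarao's conjecture},
J. Reine Angew. Math. \textbf{672} (2012), 161--175.

\bibitem{Radu:ao} C.-S. Radu, \emph{Proof of a conjecture by Ahlgren and Ono
on the non-existence of certain partition congruences}, Trans. Amer. Math.
Soc. \textbf{365} (2013), 4881--4894.

\bibitem{Raum} M. Raum, \emph{Relations among Ramanujan-type congruences II},
arXiv:2105.13170.

\bibitem{RW} J. Rouse and J. Webb, \emph{On spaces of modular forms spanned by
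eta-quotients}, Adv. Math. \textbf{272} (2015), 200--224; arXiv:1311.1460.

\bibitem{Sh} G. Shimura, \emph{Introduction to the arithmetic theory of
automorphic functions}, Iwanami Shoten and Princeton University Press, 1971.

\bibitem{Sturm} J. Sturm, \emph{On the congruence of modular forms}, Lecture
Notes in Math. \textbf{1240}, Springer, 1987, 275--280.

\bibitem{Wang} W. Wang, \emph{A classification of simple congruences for
modular and mock modular forms of weights $1/2$ and $3/2$}, arXiv:2612.08983.

\bibitem{Zw} S. Zwegers, \emph{Mock $\theta$-functions and real analytic
modular forms}, Contemp. Math. \textbf{291}, Amer. Math. Soc., 2001, 269--277.

\end{thebibliography}

\end{document}
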